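\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Backward stochastic partial differential equations with quadratic growth and unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}
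\begin{abstract}
We study weak solutions to the Cauchy-Dirichlet problem for super-parabolic backward stochastic partial differential equations with quadratic nonhomogeneous terms. The existence theorem of Du and Chen requires bounded data. We replace boundedness by a necessary and sufficient condition, deduce an explicit integrability condition of exponential type, and show that the latter is optimal. Under this critical condition we also prove uniqueness for uniformly convex terms. Without convexity, uniqueness can fail even among solutions with exponential moments of all orders.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\cT=[0,T]$, and let $W$ be a $d_0$-dimensional Wiener process on a complete probability space $(\Omega,\sF,\mathbb{P})$, with augmented natural filtration $\{\sF_t\}$ and predictable $\sigma$-algebra $\mathscr{P}$. On a bounded open set $\cD\subset\R^d$ we study the backward stochastic partial differential equation (BSPDE)
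\begin{equation}\label{main}
\begin{cases}
du=-\big[\dv(au_x+\sigma q)+f(t,x,u,u_x,q)\big]dt+q\,dW_t,\\
u|_{\cT\times\partial\cD}=0,\qquad u(T)=\vf,
\end{cases}
\end{equation}
and call $(f,\vf)$ its parameters. Throughout, the matrices $a=a^*$ and $\sigma$ are $\mathscr{P}\otimes\mathscr{B}(\cD)$-measurable and super-parabolic: for some $\kappa,K>0$,
\begin{equation}\label{sp}
\kappa I+\sigma\sigma^*\le 2a\le KI.
\end{equation}
For $z=(p,r)\in\R^d\times\R^{d_0}$ put $Q(z)=2ap\cdot p+2\sigma r\cdot p+|r|^2$. The equation is called quadratic if $|f|\le\bar f$, where
\begin{equation}\label{fbar}
\bar f(t,x,v,z)=\lambda_0(t,x)+\lambda_1|v|+\tfrac12\gamma(|v|)Q(z)
\end{equation}
and $\gamma$ is positive, continuous and nondecreasing. The form $Q$ is comparable to $|z|^2$, and using it gives sharp constants. We set $\gamma(y)=\gamma_0:=\gamma(0)$ for $y<0$, and define
\[
\Gamma(y)=\int_0^y\gamma(s)\,ds,\qquad \Phi(y)=\int_0^ye^{\Gamma(s)}ds .
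\]

Backward stochastic differential equations (BSDEs) with Lipschitz generators were solved by Pardoux and Peng \cite{PP}, and quadratic ones with bounded data by Kobylanski \cite{Ko}. Briand and Hu \cite{BH06} replaced boundedness by an exponential moment; see also \cite{BE}. Bahlali \cite{Ba} treated nonconstant $\gamma$ through domination by an extremal equation. Uniqueness of unbounded solutions is known under convexity and related conditions \cite{BH08,DHR11,FHT}, and at the critical exponent under strong convexity \cite{DHR15}. For deterministic parabolic equations, bounded solutions were constructed in \cite{BMP}, and the role of $\Phi$ for unbounded ones appears in \cite{DGLS,ADP}.

BSPDEs arise in non-Markovian control as stochastic Hamilton-Jacobi-Bellman equations \cite{Pe}. For the linear and Lipschitz theory we refer to \cite{DM,DT,QT}. The quadratic case was initiated by Du and Chen \cite{DC}, who proved that \eqref{main} has a bounded weak solution if $|f|\le\bar f$ and both $\lambda_0$ and $\vf$ are bounded. We know of no existence theorem for quadratic BSPDEs with unbounded terminal values. The present paper proves the following.
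\begin{itemize}
\item If $\lambda_0(t,x)\le\alpha_t$ for a predictable process $\alpha$, a weak solution exists as soon as
\begin{equation}\label{cond}
\E\int_\cD\Phi(M)\,dx<\infty,\qquad M:=e^{\lambda_1T}|\vf|+\int_0^Te^{\lambda_1s}\alpha_s\,ds
\end{equation}
(Theorem \ref{t1}). Only a one-sided form of $|f|\le \bar f$ is needed for large $|v|$.
\item For any integrable $\lambda_0$, we give a necessary and sufficient condition for all equations in the class to have solutions with $\Phi(|u|)$ integrable at every time (Theorem \ref{t2}).
\item Condition \eqref{cond} is optimal, already for the heat operator (Theorem \ref{t5}). It is necessary for each individual $\vf$ when $\lambda_0=\lambda_1=0$. For constant $\lambda_0,\lambda_1$ it is the weakest sufficient condition on the law of $|\vf|$ if $\gamma(2y)\le C\gamma(y)$. For other $\gamma$ we prove this only up to an arbitrarily small shift of $M$.
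\item For constant $\gamma$ and uniformly convex $f$, uniqueness holds under \eqref{cond} in a natural class (Theorem \ref{t3}). The uniqueness theorem of \cite{DC} does not extend to unbounded solutions, even if they have all exponential moments (Theorem \ref{t4}).
\end{itemize}

The BSDE arguments localize by stopping times, which cannot bound a field that is unbounded in $x$. The deterministic arguments rely on compact embeddings, which give nothing in $\omega$. We localize instead with a cutoff of a barrier, built from an equation with $L^1$ data. The idea of domination comes from \cite{Ba}, the double monotone approximation from \cite{BH06,LSM}, and the exponential test functions from \cite{BMP,Ko,DC}.

Section 2 collects notation and tools. Sections 3 and 4 treat existence and uniqueness, and Section 5 treats optimality. Three technical proofs are deferred to the appendix.

\section{Notations and preliminaries}

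We write $\bL^p$ for the $L^p$ space of $\mathscr{P}\otimes\mathscr{B}(\cD)$-measurable fields on $\Omega\times\cT\times\cD$, and $L^p_T$ for that of $\sF_T\otimes\mathscr{B}(\cD)$-measurable fields on $\Omega\times\cD$. Let $\bH^1_0=L^2_{\mathscr{P}}(\Omega\times\cT;H^1_0(\cD))$. Unmarked integrals $\int$ and $\iint$ are over $\cD$ and $\cT\times\cD$, and $Q(z,z')$ is the symmetric bilinear form of $Q$. Since $Q(z)=(2a-\sigma\sigma^*)p\cdot p+|\sigma^*p+r|^2$, there are $\mu_0,\mu_1>0$ with
\[
\mu_0|z|^2\le Q(z)\le\mu_1|z|^2 .
\]
We fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{defn}
A field $u\in\bH^1_0$ belongs to $\cI$ if there are $q\in\bL^2$, $F\in\bL^1$ and $\xi\in L^2_T$ such that, for each $\eta\in C_0^\infty(\cD)$ and a.e.\ $(\omega,t)$,
\begin{equation}\label{weak}
\int u(t)\eta=\int\xi\eta+\int_t^T\!\!\int\big[F\eta-(au_x+\sigma q)\cdot\eta_x\big]ds-\int_t^T\!\!\int \eta q\,dW_s .
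\end{equation}
We call $F$ the \emph{source} and $z=(u_x,q)$ the \emph{gradient} of $u$. If $\xi=\vf$ and $F=f(\cdot,u,z)$, then $(u,q)$, or simply $u$, is a \emph{weak solution} of \eqref{main}.
\end{defn}

This is the definition of \cite{DC} together with $f(\cdot,u,z)\in\bL^1$. That requirement is automatic if $|f|\le\bar f$, $\lambda_0\in\bL^1$, and $u$ or $\gamma$ is bounded. Identity \eqref{weak} is preserved when $(u,z,F,\xi)$ converges in $\bL^2\times\bL^2\times\bL^1\times L^2_T$.

We need a multidimensional version, with $L^1$ sources, of the It\^o formulas in \cite{QT,DC}. It is proved in the appendix.

\begin{lem}\label{ito}
(i) Each $u\in\cI$ has a version that is continuous in $L^1(\cD)$, with $u(T)=\xi$. We always use this version.

(ii) Let $u=(u^1,\dots,u^m)\in\cI^m$. Let $A$ be a bounded adapted vector process that is Lipschitz in $t$, uniformly in $\omega$. Let $S(A,y)$ be $C^2$ with bounded first and second derivatives. Write $S_i=\partial S/\partial y^i$, evaluate at $(A_t,u(t,x))$, sum over repeated indices, and put
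\[
G=S_iF^i-\tfrac12S_{ij}Q(z^i,z^j)-S_A\cdot\dot A .
\]
Let $\rho(t,x)$ be deterministic and smooth near $\overline\cD$. If $\rho$ is supported in a fixed compact subset of $\cD$, or if all $S_i(A_t,0)$ vanish, then
\begin{equation}\label{itof}
d\!\int\rho S=\int\big[\rho_tS+S_i\,\rho_x\cdot(au^i_x+\sigma q^i)-\rho G\big]dt+\int\rho S_iq^i\,dW_t .
\end{equation}
\end{lem}

We call $G$ the source of $S(A,u)$. Only the values of $S$ near the range of $(A,u)$ matter, so every $C^2$ function is admissible for bounded fields. There are two consequences. If $S(A_t,0)=0$, then $S(A,u)\in\cI$, with gradient $S_iz^i$ and source $G$. If all $S_i(A_t,0)$ vanish, then
\begin{equation}\label{en}
\E\int S(A_t,u(t))=\E\int S(A_T,u(T))+\E\int_t^T\!\!\int G\,ds .
\end{equation}

\begin{lem}\label{mp}
Let $w\in\cI$ and $0\le m\in C^1(\cT)$ satisfy $w(T)\le m(T)$ and
\[
F+\dot m\le C(w-m)+C'|z|\quad\text{on }\{w>m\}.
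\]
If $C'=0$ or $w$ is bounded, then $w\le m$.
\end{lem}

\begin{proof}
Let $\psi(s)=s^+-\arctan s^+$. For $s>0$ we have $s\psi'\le3\psi$ and $(\psi')^2/\psi''=s^3/2\le 2(1+s^2)\psi$. By Young's inequality, the source of $\psi(w-m)$ is at most $C''\psi(w-m)$. Now apply \eqref{en} and Gronwall's inequality.
\end{proof}

\begin{lem}\label{lip}
Let $f$ and $\vf$ be bounded and measurable, with $f$ uniformly Lipschitz in $(v,z)$. Then \eqref{main} has a unique weak solution. It satisfies $|u|\le\|\vf\|_\infty+T\|f\|_\infty$ and is nondecreasing in $(f,\vf)$.
\end{lem}

\begin{proof}
Under \eqref{sp}, equation \eqref{main} is uniquely solvable when $f$ is a given field in $\bL^2$ and $\vf\in L^2_T$; see \cite[Proposition 3.2]{DM} and \cite[Lemma 2.3]{DT}. This is a result in the triple $H^1_0\subset L^2\subset H^{-1}$ and uses no regularity of $\partial\cD$. The Lipschitz case follows by the standard contraction argument; see also \cite[Section 2]{QT}. The bound and the monotonicity follow from Lemma \ref{mp}.
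\end{proof}

\section{The existence of solutions}

We make the following assumptions.
\medskip

(\textbf{H}1) (i) $f$ is $\mathscr{P}\otimes\mathscr{B}(\cD)$-measurable in $(\omega,t,x)$ and continuous in $(v,z)$.

(ii) $\sgn(v)f\le\bar f$, with $\bar f$ as in \eqref{fbar}, $0\le\lambda_0\in\bL^1$, and $\lambda_1\geq0$ a constant.

(iii) For each $k$ there are $g_k\in\bL^1$ and $c_k>0$ such that $|f|\le g_k+c_kQ(z)$ whenever $|v|\le k$.
\medskip

(\textbf{H}2) $\vf\in L^2_T$, and \eqref{cond} holds for some predictable process $\alpha\ge\lambda_0$.
\medskip

Our main result is the following.

\begin{thm}\label{t1}
Under (\textbf{H}1) and (\textbf{H}2), BSPDE \eqref{main} has a weak solution such that
\begin{gather}
u\in L^2(\Omega;C(\cT;L^2(\cD))),\qquad \sup_{t\in\cT}\E\int\Phi(|u(t)|)<\infty,\label{p1}\\
\lim_{k\to\infty}e^{\Gamma(k)}\,\E\iint\one_{\{k<|u|<k+1\}}|z|^2=0.\label{p2}
\end{gather}
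If $\lambda_0$ and $\vf$ are bounded, then this solution is bounded.
\end{thm}

Every increasing function on $\R_+$ has a positive continuous nondecreasing majorant, so Theorem \ref{t1} contains \cite[Theorem 3.1]{DC}. Property \eqref{p2} is the analogue of the condition that defines renormalized solutions \cite{BM}. Assumption \eqref{sp} cannot be omitted: take $a=\sigma=f=0$ and a deterministic $\vf\notin H^1_0$.

We derive Theorem \ref{t1} from an exact criterion. Fix $0\le\xi\in L^2_T$. For integers $j\ge0$ put
\[
H_j(t,x,v)=e^{\Gamma(y)}\big(\lambda_0(t,x)\wedge j+\lambda_1y\big),\qquad y=j\wedge\Phi^{-1}(v^+).
\]
This function is bounded, Lipschitz in $v$, and nondecreasing in $v$ and $j$. Let $V^j$ be the solution with parameters $(H_j,\Phi(\xi\wedge j))$, and let $h_j=H_j(\cdot,V^j)$. By Lemma \ref{lip}, $V^0=h_0=0$ and both sequences are nondecreasing. Denote their limits by $V$ and $h$.

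\begin{thm}\label{t2}
For given $\lambda_0,\lambda_1,\gamma$ and $\xi$, the following are equivalent.

(a) For every $f$ satisfying (\textbf{H}1) and every $\vf\in L^2_T$ with $|\vf|\le\xi$, BSPDE \eqref{main} has a weak solution satisfying \eqref{p1} and \eqref{p2}.

(b) The BSPDE with parameters $(\bar f,\xi)$ has a weak solution $U$ with $\Phi(|U(0)|)\in L^1(\cD)$.

(c) $\Phi(\xi)\in L^1_T$ and $h\in\bL^1$.
\end{thm}

\subsection{Estimates and convergence}

The next two propositions are proved in the appendix.

\begin{prop}\label{est}
Let $u\in\cI$ be bounded and let $0\le h\in\bL^1$. Suppose that
\[
\sgn(u)F\le e^{-\Gamma(|u|)}h+\tfrac12\gamma(|u|)Q(z).
\]
Then, for a constant $C=C(\mu_0,\gamma)$ and all $k\ge1$,
\begin{align}
\E\iint e^{\Gamma(|u|)/2}\big(|z|^2+|F|\one_{\{|u|>1\}}\big)&\le C\,\E\int\Phi(|u(T)|)+C\,\E\iint h,\label{e1}\\
e^{\Gamma(k)}\E\iint\one_{\{k<|u|<k+1\}}|z|^2&\le C\,\E\int\Phi(|u(T)|)\one_{\{|u(T)|>k-1\}}\notag\\
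&\quad+C\,\E\iint h\one_{\{|u|>k-1\}}.\label{e2}
\end{align}
\end{prop}

\begin{prop}\label{conv}
Let $f^n$ satisfy (\textbf{H}1)(i) and (iii), with $g_k,c_k$ independent of $n$, and let $u^n$ be weak solutions with parameters $(f^n,\vf^n)$. Assume that

(a) $f^n\to f$ locally uniformly in $(v,z)$, and $\vf^n\to\vf$ and $u^n\to u$ a.e.;

(b) the gradients $z^n$ are bounded in $\bL^2$ and the sources $F^n$ in $\bL^1$;

(c) $|u^n|\le R$ for some $R\in\cI$.

\noindent Then $u$ is a weak solution with parameters $(f,\vf)$, and $(z^n,F^n)\to(z,F)$ a.e.\ along a subsequence.
\end{prop}

\subsection{Change of variables}

The field $V$ need not have finite energy, but $\log(1+V)$ does. This provides the barrier $R$. The estimate used here is of the type introduced in \cite{BG}.

\begin{lem}\label{bar}
Under condition (c) of Theorem \ref{t2},
\[
\sup_{j,t}\E\int V^j(t)<\infty\qquad\text{and}\qquad\log(1+V)\in\cI .
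\]
\end{lem}

\begin{proof}
Let $Z^j$ be the gradient of $V^j$, and put
\[
\eps_i=\|\Phi(\xi)-\Phi(\xi\wedge i)\|_{L^1_T}+\|h-h_i\|_{\bL^1},
\]
so that $\eps_i\to0$. For $j\ge i$, apply \eqref{en} to $w=V^j-V^i\ge0$ and $S(y)=y-\log(1+y)$. Since $S\le y$ and $0\le S'\le1$, we get
\[
\E\int S(w(t))+\frac12\E\int_t^T\!\!\int\frac{Q(Z^j-Z^i)}{(1+w)^2}\,ds\le\eps_i .
\]
Taking $i=0$ gives the first claim, because $y\le1+2S(y)$.

Put $\zeta^j=Z^j/(1+V^j)$. As $w\le V^j$, the same inequality gives
\[
\|\zeta^j-Z^i/(1+V^j)\|_{\bL^2}^2\le2\eps_i/\mu_0 .
\]
For fixed $i$, the fields $Z^i/(1+V^j)$ converge in $\bL^2$ as $j\to\infty$. Hence $(\zeta^j)$ is a Cauchy sequence in $\bL^2$. Now $\log(1+V^j)\in\cI$ has gradient $\zeta^j$ and source $h_j/(1+V^j)+\frac12Q(\zeta^j)$, and this source converges in $\bL^1$. The fields and their terminal values converge in $L^2$ by monotone convergence. We may therefore pass to the limit in \eqref{weak}.
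\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Since $\bar f$ satisfies (\textbf{H}1), (a) implies (b).
\medskip

\emph{(b) implies (c).} Lemma \ref{mp}, applied to $-U$, gives $U\ge0$. For $k\ge1$ let
\begin{equation}\label{Sk}
S_k(y)=\int_0^ye^{\Gamma(s)}\big[\chi(s)-\chi(s-k)\big]ds .
\end{equation}
Then $S_k'(0)=0$ and $S_k''-\gamma S_k'\le e^{\Gamma}\chi'\le C$. As $k\to\infty$, $S_k$ increases to a function lying between $\Phi(y^+)-\Phi(1)$ and $\Phi(y^+)$. The source of $S_k(U)$ is at least $S_k'(U)(\lambda_0+\lambda_1U)-C|z|^2$. By \eqref{en} at $t=0$,
\[
\E\int S_k(\xi)+\E\iint S_k'(U)(\lambda_0+\lambda_1U)\le\int\Phi(U(0))+C\|z\|_{\bL^2}^2 .
\]
Letting $k\to\infty$, we find that $\Phi(\xi)\in L^1_T$ and that $h_U:=e^{\Gamma(U)}(\lambda_0+\lambda_1U)$ belongs to $\bL^1$.

Fix $j$ and $N>\|V^j\|_\infty$. Choose a nondecreasing $S\in C^2(\R)$ with bounded first and second derivatives such that $S=\Phi$ on $[0,\Phi^{-1}(N)]$. The field $w=V^j-S(U)$ satisfies $w(T)\le0$. On $\{w>0\}$ we have $S(U)=\Phi(U)<N$, so there the source of $w$ equals
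\[
h_j-h_U\le H_j(V^j)-H_j(\Phi(U))\le Cw .
\]
Lemma \ref{mp} gives $w\le0$, and hence $V^j\le\Phi(U)$. Thus $h_j\le h_U$ for all $j$, which proves (c).
\medskip

\emph{(c) implies (a). Step 1: approximation.} For a continuous function $g\ge0$ of $\zeta=(v,z)$, let
\[
[g]_n(\zeta)=n\wedge\inf_{\zeta'}\{g(\zeta')+n|\zeta-\zeta'|\}.
\]
These functions are bounded and Lipschitz, and they increase to $g$ locally uniformly. Put
\[
f^{n,m}=[f^+]_n-[f^-]_m,\qquad \vf^{n,m}=\vf^+\wedge n-\vf^-\wedge m .
\]
The value of $f^{n,m}$ lies between $0$ and that of $f$, so $f^{n,m}$ satisfies (\textbf{H}1) with the same data. By Lemma \ref{lip}, the corresponding solutions $u^{n,m}$ are nondecreasing in $n$, nonincreasing in $m$, and bounded by $(1+T)(n\vee m)$.

\emph{Step 2: domination.} Write $u=u^{n,m}$ and let $j\ge(1+T)(n\vee m)$. On $\{u>0\}$ we have $F\le j$ and $F\le\bar f(\cdot,u,z)$. There the source of $\Phi(u)$ is
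\[
e^{\Gamma(u)}\big[F-\tfrac12\gamma(u)Q(z)\big]\le e^{\Gamma(u)}(\lambda_0\wedge j+\lambda_1u)=H_j(\Phi(u)).
\]
Lemma \ref{mp}, applied to $\Phi(u)-V^j$, gives $\Phi(u)\le V^j$. The same argument applies to $-u$. Letting $j\to\infty$, we obtain
\begin{equation}\label{dom}
\Phi(|u^{n,m}|)\le V,\qquad e^{\Gamma(|u^{n,m}|)}\big(\lambda_0+\lambda_1|u^{n,m}|\big)\le h .
\end{equation}
Since $\Phi(y)\ge(e^{\gamma_0y}-1)/\gamma_0$, it follows that
\[
|u^{n,m}|\le R:=(1\vee\gamma_0^{-1})\log(1+V),
\]
and $R\in\cI$ by Lemma \ref{bar}. By \eqref{dom}, Proposition \ref{est} applies to $u^{n,m}$. Together with (\textbf{H}1)(iii) for $k=1$, it bounds the gradients in $\bL^2$ and the sources in $\bL^1$, uniformly in $n$ and $m$.

\emph{Step 3: passage to the limit.} From now on let $u=\lim_m\lim_nu^{n,m}$. Both limits exist in $\bL^2$, by monotonicity and domination. Hence there are $n_l,m_l\to\infty$ with $u^{n_l,m_l}\to u$ a.e. By Proposition \ref{conv}, $u$ is a weak solution of \eqref{main}.

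The bound in \eqref{p1} follows for a.e.\ $t$ from \eqref{dom} and Lemma \ref{bar}, and then for all $t$ from Lemma \ref{ito}(i) and Fatou's lemma. For $u^{n,m}$, the right side of \eqref{e2} is at most
\[
C\,\E\int\Phi(\xi)\one_{\{\xi>k-1\}}+C\,\E\iint h\one_{\{R>k-1\}},
\]
which tends to zero as $k\to\infty$. Fatou's lemma gives \eqref{p2}.

Similarly, \eqref{e1} shows that $u^2q\in\bL^2$ and $u^2F\in\bL^1$. Apply \eqref{itof} with $\rho=1$ to the functions $S$ defined by $S(0)=S'(0)=0$ and $S''(y)=6|y|(1-\chi(|y|-k))$, and let $k\to\infty$. Doob's inequality yields
\[
\E\sup_t\int|u(t)|^3\le\E\int|\vf|^3+3\|u^2F\|_{\bL^1}+C\|u^2q\|_{\bL^2}<\infty .
\]
The paths of $u$ are continuous in $L^1(\cD)$, so interpolation gives the first part of \eqref{p1}. \qed

\subsection{Proof of Theorem \ref{t1}}

We verify condition (c) of Theorem \ref{t2} for $\xi=|\vf|$. Clearly $\Phi(\xi)\in L^1_T$. Fix $j$. For $v\ge0$ and $y=\Phi^{-1}(v)$, define
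\begin{gather*}
\theta_t(y)=e^{\lambda_1t}y+\int_0^te^{\lambda_1s}(\alpha_s\wedge j)\,ds,\qquad \Lambda(t,v)=2\Phi(\theta_t(y))-v,\\
\bar H(t,v)=e^{\Gamma(y)}(\alpha_t\wedge j+\lambda_1y).
\end{gather*}
Then $\Lambda\ge0$ and $H_j\le\bar H$. Differentiation gives
\[
1+\Lambda_v=2e^{\lambda_1t}e^{\Gamma(\theta_t(y))-\Gamma(y)},\qquad \Lambda_t=(1+\Lambda_v)\bar H .
\]
Since $\gamma$ is nondecreasing and $\theta_t(y)\ge y$, we have $\Lambda_v\ge1$, and $\Lambda$ is convex in $v$.

Let $S=\Lambda(t,v_\eps)$, where $v_\eps=((V^j)^2+\eps^2)^{1/2}$. As a function of $V^j$, it is convex and has zero derivative at the origin. Since $0\le h_j\le\bar H(t,v_\eps)$, its source satisfies
\begin{equation}\label{ly}
G\le\Lambda_vh_j-(1+\Lambda_v)\bar H(t,v_\eps)\le-h_j .
\end{equation}
Apply \eqref{en} at $t=0$ and let $\eps\to0$. This gives $\|h_j\|_{\bL^1}\le2\E\int\Phi(M)$ for every $j$, so (c) holds.

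Finally, suppose that $\lambda_0$ and $\vf$ are bounded. Let $b$ solve $-\dot b=\|\lambda_0\|_\infty+\lambda_1b$ with $b(T)=\|\vf\|_\infty$. Lemma \ref{mp} with $m=\Phi(b)$ gives $V^j\le\Phi(b)$. By \eqref{dom}, $|u|\le b$. \qed

\begin{rem}
The criterion also covers fields $\lambda_0$ that are unbounded in $x$. Let $\delta>0$ and $\lambda=\lambda_1+\delta$, and suppose that
\[
\Phi(e^{\lambda T}|\vf|)\in L^1_T,\qquad \Phi(2e^{\lambda T}\lambda_0/\delta)\in\bL^1 .
\]
Define $\theta$, $\Lambda$ and $\bar H$ with $(0,\lambda)$ in place of $(\alpha,\lambda_1)$. With $y=\Phi^{-1}(v_\eps)$, the right side of \eqref{ly} acquires the extra term
\[
2e^{\lambda t}e^{\Gamma(e^{\lambda t}y)}(\lambda_0-\delta y)^+\le2\delta\,\Phi(2e^{\lambda T}\lambda_0/\delta),
\]
where we used $s\Phi'(s)\le\Phi(2s)$. Hence (c) holds again.
\end{rem}

\section{The uniqueness of solutions}

In this section we use the following condition.
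\medskip

(\textbf{H}3) $f$ satisfies (\textbf{H}1)(i), and $|f|\le\bar f$ with $\lambda_0,\lambda_1,\gamma$ constant. It is uniformly Lipschitz in $v$. For some $\eps>0$, either $f-\eps Q$ is convex in $z$ for all $(\omega,t,x,v)$, or $f+\eps Q$ is concave in $z$ for all $(\omega,t,x,v)$.
\medskip

We call a weak solution \emph{regular} if $\tilde u=e^{\lambda_1t}u$ satisfies $e^{\gamma|\tilde u|}\in\bL^1$ and \eqref{p2}. The next theorem is a BSPDE counterpart of the result of \cite{DHR15}, whose proof relies on a change of measure.

\begin{thm}\label{t3}
Assume (\textbf{H}3) and $\E\int\exp(\gamma e^{\lambda_1T}|\vf|)<\infty$. Then \eqref{main} has exactly one regular weak solution. It is the smallest of all weak solutions in the convex case, and the largest in the concave case.
\end{thm}

\begin{proof}
\emph{The first step: existence.} The field $\tilde u$ solves \eqref{main} with terminal value $e^{\lambda_1T}\vf$ and nonhomogeneous term
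\[
\tilde f(t,x,v,z)=e^{\lambda_1t}f(t,x,e^{-\lambda_1t}v,e^{-\lambda_1t}z)-\lambda_1v .
\]
We have $|\tilde f+\lambda_1v|\le e^{\lambda_1T}\lambda_0+\lambda_1|v|+\frac\gamma2Q$. Hence $\sgn(v)\tilde f\le e^{\lambda_1T}\lambda_0+\frac\gamma2Q$. Theorem \ref{t1}, with $0$ in place of $\lambda_1$, provides a regular solution.

\emph{The second step: comparison.} Replacing $u$ by $-u$ if necessary, we consider the convex case. We work with $\tilde f$ and drop the tildes. After decreasing $\eps$, we may assume that $f-\eps Q$ is convex and $\eps\le\gamma/3$. Moreover,
\begin{equation}\label{up}
f\le C(1+v^-)+\tfrac\gamma2Q(z).
\end{equation}
Let $u^1$ be a regular solution and $u^2$ any weak solution. It suffices to show that $u^1\le u^2$. Put $s=u^1-u^2$ and
\[
\Pi=e^{\gamma u^1}\big[(1-e^{-\eps s})^+\big]^{\gamma/\eps}.
\]
This is a $C^2$ function of $(u^1,u^2)$, and its derivatives up to order two vanish where $s\le0$. On $\{s>0\}$ put
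\[
b=(e^{\eps s}-1)^{-1},\qquad \hat z=z^1-z^2,\qquad \zeta=z^1+b\hat z .
\]
Since $db/ds=-\eps b(1+b)$, the gradient of $\Pi$ is $\gamma\Pi\zeta$, and the expression $G$ of Lemma \ref{ito} is
\[
G=\gamma\Pi\Big[(1+b)F^1-bF^2+\tfrac\eps2b(1+b)Q(\hat z)-\tfrac\gamma2Q(\zeta)\Big].
\]
We have $z^1=(\zeta+bz^2)/(1+b)$ and $Q(\zeta)+bQ(z^2)-(1+b)Q(z^1)=b(1+b)Q(\hat z)$. Convexity of $f-\eps Q$ therefore gives
\[
(1+b)f(u^1,z^1)-bf(u^1,z^2)\le f(u^1,\zeta)-\eps b(1+b)Q(\hat z).
\]
Also $b|f(u^1,z^2)-f(u^2,z^2)|\le Cbs\le C/\eps$. With \eqref{up}, we obtain
\[
G\le C(1+(u^1)^-)\Pi-\tfrac{\gamma\eps}2\,b^2\,\Pi\,Q(\hat z).
\]

Let $\eta=\eta(u^1)=1-\chi(u^1-k)$ with $k\ge1$. Lemma \ref{ito} applies to $\eta^2\Pi$, whose source is
\[
\eta^2G+\Pi\big[(\eta^2)'F^1-\tfrac12(\eta^2)''Q(z^1)\big]-2\gamma\eta\eta'\Pi\big[Q(z^1)+bQ(z^1,\hat z)\big].
\]
By Young's inequality, the term containing $Q(z^1,\hat z)$ is at most $\frac{\gamma\eps}2\eta^2b^2\Pi Q(\hat z)+C(\eta')^2\Pi Q(z^1)$. Since $\Pi\le e^{\gamma u^1}$, the source is at most
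\[
C(1+(u^1)^-)\Pi+Ce^{\gamma k}(k+|z^1|^2)\one_{\{k<u^1<k+1\}} .
\]
The integral of the last term tends to zero along a sequence of integers $k\to\infty$. This follows from \eqref{p2} and from the summability of $e^{\gamma k}\E\iint\one_{\{k<u^1<k+1\}}$. By \eqref{en}, the function $m(t)=\E\int\Pi(t)$ satisfies
\[
m(t)\le C\,\E\int_t^T\!\!\int(1+(u^1)^-)\Pi<\infty .
\]
For $N\ge1\vee\gamma^{-1}$ we have $(u^1)^-\Pi\le N\Pi+Ne^{-\gamma N}$. Gronwall's inequality gives $m(t)\le|\cD|e^{-\gamma N+C_1N(T-t)}$, with $C_1$ independent of $N$. Letting $N\to\infty$ shows that $m(t)=0$ for $T-t<\gamma/C_1$. After finitely many repetitions we get $m\equiv0$, that is, $u^1\le u^2$.
\end{proof}

\begin{rem}
Property \eqref{p2} cannot be dropped, as is known from the deterministic theory \cite{ADP}. Take the unit ball of $\R^3$, $2a=I$, $\sigma=0$ and $f=\frac12|z|^2$. Then $u=-\log|x|$ is a stationary weak solution with $e^{u}\in L^2(\cD)$, and it violates \eqref{p2}.
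\end{rem}

Du and Chen \cite[Theorem 4.1]{DC} prove uniqueness of bounded solutions without convexity, under growth conditions on $f$, $f_v$ and $f_z$. The term $f$ in the next theorem satisfies those conditions.

\begin{thm}\label{t4}
Let $T=d=d_0=1$, $\cD=(0,\pi)$, $a=\frac12$ and $\sigma=0$. There are parameters $(f,\vf)$, with $f$ smooth in $(v,z)$ and
\begin{equation}\label{kob}
|f|\le C(1+|z|^2),\qquad|f_z|\le C|z|,\qquad|f_v|\le C,
\end{equation}
for which \eqref{main} has two different weak solutions. Both satisfy
\[
\E\sup_{t,x}e^{\ell|u|}(1+|z|^2)<\infty\quad\text{for every }\ell>0 .
\]
\end{thm}

\begin{proof}
For $t<1$ let
\[
c=\frac1{1-t},\qquad Y=\int_0^tc\,dW,\qquad N=1-\frac1{2c}-\frac{\cosh Y-1}{c^2}.
\]
Then $N_0=\frac12$. By It\^o's formula, $dN=-\beta cn\,dt+n\,dW$, where
\[
n=-\frac{\sinh Y}{c},\qquad\beta=\Big(\frac2c-\frac12\Big)\tanh\frac Y2,\qquad|\beta|\le\frac32 .
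\]
Let $\tau$ be the first zero of $N$. Up to time $\tau$ we have $0\le N\le1$, $e^{|Y|}\le4c^2$ and $|n|\le2c$. The process $Y$ is a Brownian motion run with the clock $c-1$. Hence, for $s\ge2$,
\[
\mathbb{P}(c_\tau>s)\le\mathbb{P}\Big(\sup_{[0,s-1]}|B|\le\log4s^2\Big)\le C\exp\Big(-\frac{s}{C\log^2(4s^2)}\Big),
\]
where $B$ is a standard Brownian motion. Thus $\tau<1$ a.s., and $c_\tau$ has moments of all orders.

Stop $c$, $Y$ and $N$ at $\tau$. Put $X=8c^3e^Y$, so that $2c\le X\le32c^5$, and define
\[
u^1=\log(1+X\sin x),\qquad w=\tfrac1{12}N\sin x,\qquad u^2=u^1+w .
\]
Then $w(0)\ne0$ and $w=0$ after $\tau$. Let $\vf=u^1(1)=u^2(1)$. The moment bounds hold because $0\le u^i\le C+5\log c_\tau$ and $|z^i|\le Cc_\tau^5$.

Put $\vartheta=X\sin x/(1+X\sin x)$. By It\^o's formula, $q^1=c\vartheta\one_{\{t\le\tau\}}$ and
\[
F^1=\tfrac12\big(\vartheta+(u^1_x)^2\big)-\big(3c\vartheta+\tfrac12c^2\vartheta(1-\vartheta)\big)\one_{\{t\le\tau\}} .
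\]
The source of $w$ is $\frac12w+\beta c\,(q^2-q^1)$.

Let $t\le\tau$. If $X\sin x\ge1$, then $q^1\ge c/2$. Otherwise $\sin x<\frac12$, and $|u^1_x|\ge X/4\ge c/2$. In both cases $|z^1|\ge c/2$. Consequently $|F^1|\le C|z^1|^2$ and $|z^2-z^1|\le c/4\le|z^1|/2$.

Choose $\chi_0\in C_0^\infty(\R)$ with $\chi_0(s)=s$ on $[0,1]$, and $\chi_1\in C_0^\infty((0,\infty))$ with $\chi_1=1$ on $[\frac12,\frac32]$. For $z=(p,r)$ define
\[
f=\begin{cases}
\frac12\chi_0(v-u^1)+\chi_1\big(|z|/|z^1|\big)\big[F^1+\beta c\,(r-q^1)\big],&t\le\tau,\\
\frac12(\vartheta+p^2),&t>\tau.
\end{cases}
\]
On the support of the factor $\chi_1$, $|z|$ is comparable to $|z^1|\ge c/2$. This gives \eqref{kob}. By construction, $f(\cdot,u^i,z^i)=F^i$ for $i=1,2$.
\end{proof}

\begin{rem}
We do not treat terms $f$ that are convex but not uniformly so. For BSDEs, it is asked in \cite{DHR15} whether convexity suffices at the critical exponent. The following example shows that it does not.

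Let $g(r)=0\vee\sup_{k\ge0}(4^kr-\frac12 16^k)$, which is convex with $0\le g\le r^2/2$. Take a deterministic $c_t\in\{4,4^2,\dots\}$ that is locally bounded on $[0,T)$ and satisfies $\int_0^Tc^2=\infty$. Let $\tau$ be the first time at which $L_t=\int_0^tc\,dW-\int_0^tc^2ds$ equals $-1$, and put
\[
Y_t=L_{t\wedge\tau}+\tfrac12\int_0^{t\wedge\tau}c^2ds,\qquad Y'_t=Y_t-\tfrac14(1+L_{t\wedge\tau}).
\]
Since $g(c)=c^2/2$ and $g(3c/4)=c^2/4$, both processes solve $dY=-g(Z)dt+Z\,dW$, and $Y_T=Y'_T$. The Laplace transform of the passage time of a Brownian motion with drift gives $\E\exp(\frac12\int_0^\tau c^2)=e$. Hence $e^Y$ is a uniformly integrable martingale. As $-1\le Y'\le Y$, both $e^Y$ and $e^{Y'}$ are of class (D).
\end{rem}

\section{The optimality of the integrability condition}

In this section $2a=I$ and $\sigma=0$, so that $Q(z)=|z|^2$, and $\lambda_0=\alpha$ is constant. Let $\theta_t$, $t\in\R$, be the flow of $\dot y=\lambda_0+\lambda_1y$. Then $M=\theta_T(|\vf|)$. We call $\gamma$ \emph{doubling} if $\gamma(2y)\le C\gamma(y)$ for all $y\geq0$. The next result concerns all weak solutions, with no restriction such as \eqref{p1}.

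\begin{thm}\label{t5}
(i) If the BSPDE with parameters $(\bar f,\vf)$ has a weak solution, then $\Phi(\vf^+)\in L^1_T$. In particular, suppose that $\lambda_1=0$, and that $\lambda_0=0$ or $\gamma$ is bounded. Then (\textbf{H}2) is necessary and sufficient for both $(\bar f,\vf)$ and $(-\bar f,\vf)$ to admit weak solutions.

(ii) Let $\nu$ be a probability measure on $[0,\infty)$ with finite second moment. Suppose that
\[
\int_0^\infty\Phi(\theta_T(y)-\delta)\,\nu(dy)=\infty,
\]
where either $\delta>0$, or $\delta=0$ and $\gamma$ is doubling. Then there is a terminal value $\vf$, independent of $x$ and with law $\nu$, such that $(\bar f,\vf)$ admits no weak solution.
\end{thm}

\begin{proof}
(i) Take $x_0\notin\overline\cD$ and $\rho(t,x)=t^{-d/2}e^{-|x-x_0|^2/2t}$. This function is smooth near $\overline\cD$, vanishes at $t=0$, and solves $\rho_t=\frac12\Delta\rho$. Apply \eqref{itof} to $S_k(u)$, with $S_k$ from \eqref{Sk}. Since $S_k(u)\in\bH^1_0$, the terms with derivatives of $\rho$ cancel after an integration by parts. The source is at least $-C|z|^2$, so
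\[
\E\int\rho(T)S_k(\vf)\le C\|z\|_{\bL^2}^2 .
\]
As $\inf_\cD\rho(T)>0$, letting $k\to\infty$ gives $\Phi(\vf^+)\in L^1_T$. For $-\bar f$, apply this to $-u$. Under the additional assumptions $\Phi(\theta_T(y))\le C(1+\Phi(y))$ for $y\ge0$, so (\textbf{H}2) is necessary. It is sufficient by Theorem \ref{t1}.

(ii) \emph{Step 1: a lower bound.} The function $\Psi(y)=\int_{-\infty}^ye^{\Gamma}=\Phi(y)+1/\gamma_0$ maps $\R$ onto $(0,\infty)$. Let $B$ be a ball with closure in $\cD$, and let $P_t$ be the Dirichlet semigroup of $\frac12\Delta$ in $B$. Suppose that $u$ is a weak solution, and let $w(t)$ be either $u(t)$ or $\theta_{t-T}(u(t))$. We claim that for $s<t$,
\begin{equation}\label{super}
\Psi(w(s))\ge\E\big[P_{t-s}\Psi(w(t))\,\big|\,\sF_s\big]\quad\text{a.e.\ on }\Omega\times B .
\end{equation}
In both cases $w\le|u|$, and the source of $w$ is at least $\frac12\gamma(w)|z_w|^2$, where $z_w$ is its gradient. Hence $\Psi_k(w)$ has a nonnegative source, where $\Psi_k(y)=\int_{-\infty}^ye^{\Gamma(r)}(1-\chi(r-k))\,dr$.

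Let $0\le\eta\in C_0^\infty(B)$, and let $\psi\ge0$ be smooth, convex and zero near $0$. Then $\rho(t)=\psi(P_{t-s}\eta)$ has compact support in $B$ and satisfies $\rho_t\le\frac12\Delta\rho$. By \eqref{itof}, $\int\rho\Psi_k(w)$ is a supermartingale on $[s,T]$. Let $\psi$ tend to the identity, use the symmetry of $P_t$, and let $k\to\infty$. This proves \eqref{super}.

Let $B'$ be the concentric ball of half the radius, and let $c=\inf_{B'}P_T1\in(0,1)$. Put
\[
y_c=\Psi^{-1}(c\Psi(y)),\qquad J_t(y)=\Psi(\theta_t(y_c)).
\]
Suppose that $\vf\ge Y$, where $Y$ is an $\sF_s$-measurable random variable and $0<s<T$. By \eqref{super} for the second choice of $w$, we have $\Psi(u(s))\ge J_{T-s}(Y)$ on $B'$. By \eqref{super} for the first choice,
\begin{equation}\label{low}
\Psi(u(0,x))\ge P_s\one_{B'}(x)\,\E J_{T-s}(Y)\quad\text{for a.e.\ }x\in B .
\end{equation}

\emph{Step 2: $J_T$ is not $\nu$-integrable.} Let $g=(\log\Psi)'=e^\Gamma/\Psi$. Since $e^{\Gamma(y)}=\int_{-\infty}^y\gamma e^\Gamma$, we have $\gamma_0\le g\le\gamma$. For $y\ge2/\gamma_0$,
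\[
\Psi(y)\le\frac{e^{\Gamma(y)}}{\gamma(y/2)}+\frac{e^{\Gamma(y/2)}}{\gamma_0}\le\frac{2e^{\Gamma(y)}}{\gamma(y/2)},
\]
so $g(y)\ge\frac12\gamma(y/2)$. From $\int_{y_c}^yg=\log(1/c)$ we get first $y-y_c\le C$, and then $y-y_c\le C/\gamma(y/4)$ for large $y$.

If $\gamma$ is doubling, then for large $y$,
\[
\log\frac{\Psi(\theta_T(y))}{J_T(y)}\le\gamma(\theta_T(y))\,e^{\lambda_1T}(y-y_c)\le C .
\]
Otherwise $\gamma$ is unbounded and $\delta>0$. Then $y-y_c\to0$, so $J_T(y)\ge\Phi(\theta_T(y)-\delta)$ for large $y$. In both cases $J_T\notin L^1(\nu)$.

\emph{Step 3: construction of $\vf$.} Let $\mathsf F$ be the distribution function of $\nu$. For $n\ge1$, let $\nu_n$ have distribution function $\mathsf F^{2^{-n}}$. Since $1-\mathsf F^{2^{-n}}\ge2^{-n}(1-\mathsf F)$ and $J_T$ is increasing, $J_T\notin L^1(\nu_n)$. By Fatou's lemma, there is a strictly decreasing sequence $s_n\to0$ in $(0,T)$ such that $\int_0^\infty J_{T-s_n}d\nu_n\ge n$.

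Let $Y_n$ be a function of $W_{s_n}-W_{s_{n+1}}$ with law $\nu_n$. These variables are independent, so $\vf=\sup_nY_n$ has law $\nu$. If a weak solution existed, \eqref{low} would give
\[
\Psi(u(0,x))\ge nP_{s_n}\one_{B'}(x)\to\infty\quad\text{for a.e.\ }x\in B'.
\]
This contradicts $u(0)\in L^1(\cD)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{ito}}

Let $J_\eps=e^{\eps\Delta}$ be the Dirichlet heat semigroup of $\cD$. It is a strongly continuous contraction semigroup on $L^1$, $L^2$, $H^1_0$ and $H^{-1}$. For $\eps>0$ it maps $L^1$ and $H^{-1}$ boundedly into $H^1_0\cap L^\infty$. By approximation, \eqref{weak} holds for all $\eta\in H^1_0\cap L^\infty$.

Put $g=au_x+\sigma q$. Then $u_\eps=J_\eps u$ has a continuous version satisfying
\[
du_\eps=-J_\eps(\dv g+F)\,dt+J_\eps q\,dW,\qquad u_\eps(T)=J_\eps\xi,
\]
and it is a real It\^o process for a.e.\ $x$. Apply It\^o's formula to $\rho S(A,u_\eps)$ and integrate in $x$, using the stochastic Fubini theorem. We obtain
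\begin{align*}
d\!\int\rho S={}&\int\Big[\rho_tS+\rho\big(S_A\cdot\dot A-S_iJ_\eps F^i+\tfrac12S_{ij}J_\eps q^i\cdot J_\eps q^j\big)\Big]dt\\
&-\langle J_\eps\dv g^i,\rho S_i\rangle\,dt+\int\rho S_iJ_\eps q^i\,dW,
\end{align*}
where $S$ and its derivatives are evaluated at $(A,u_\eps)$.

As $\eps\to0$, we have $u_\eps\to u$ in $\bH^1_0$, $J_\eps q\to q$ in $\bL^2$, $J_\eps F\to F$ in $\bL^1$, and $J_\eps\dv g\to\dv g$ in $L^2(\Omega\times\cT;H^{-1})$. Under either assumption in (ii), $\rho S_i(A,u_\eps)\to\rho S_i(A,u)$ in $\bH^1_0$. The derivatives of $S$ are bounded and continuous. Hence all time integrals on the right converge in $L^1(\Omega)$, uniformly in $t$. The duality term converges to $\int g^i\cdot(\rho S_i)_x$, and expanding this gives the right side of \eqref{itof}.

The same computation applies to $u_\eps-u_{\eps'}$, with $\rho=1$ and $S(y)=\sqrt{1+y^2}-1$. It shows that $\E\sup_t\int S(u_\eps-u_{\eps'})\to0$ as $\eps,\eps'\to0$. Since $|y|\le\delta+C_\delta S(y)$ for every $\delta>0$, the family $(u_\eps)$ converges in $L^1(\Omega;C(\cT;L^1(\cD)))$. This proves (i), and it justifies the passage to the limit on the left side of \eqref{itof}. \qed

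\subsection{Proof of Proposition \ref{est}}

Let $\varpi:[0,\infty)\to[0,1]$ be $C^1$ and nondecreasing, with $\varpi(0)=0$. The function $S(y)=\int_0^{|y|}e^\Gamma\varpi$ is $C^2$, with $S'(0)=0$ and $0\le S(y)\le(\varpi\Phi)(|y|)$. In what follows, $\gamma$, $\Gamma$ and $\varpi$ are evaluated at $|u|$. Put
\[
N=e^{-\Gamma}h+\tfrac12\gamma Q(z)-\sgn(u)F\ge0 .
\]
The source of $S(u)$ equals $\varpi h-e^\Gamma\varpi N-\frac12e^\Gamma\varpi'Q(z)$. Hence \eqref{en} gives
\[
\E\iint e^{\Gamma}\big[\varpi N+\tfrac12\varpi'Q(z)\big]\le\E\int(\varpi\Phi)(|u(T)|)+\E\iint\varpi h .
\]
First take $\varpi=1-e^{-\Gamma/2}$. The inequality then bounds the integrals of $\gamma e^{\Gamma/2}Q(z)$ and of $e^\Gamma N\one_{\{|u|>1\}}$. Since $|F|\le N+e^{-\Gamma}h+\frac12\gamma Q(z)$ on $\{u\ne0\}$, we get \eqref{e1}. Next take $\varpi$ with $\varpi=0$ on $[0,k-1]$ and $\varpi'\ge\frac12$ on $[k,k+1]$. This gives \eqref{e2}. \qed

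\subsection{Proof of Proposition \ref{conv}}

By (c) and Lemma \ref{ito}(i), $|\vf^n|\le R(T)$. Thus $u^n\to u$ in $\bL^2$ and $\vf^n\to\vf$ in $L^2_T$. Along a subsequence, $z^n$ converges weakly in $\bL^2$ to some $z=(u_x,q)$, and $u\in\bH^1_0$. Let $z^R$ and $F^R$ be the gradient and the source of $R$. Put
\[
\eta=\eta_k(R),\qquad \eta_k(y)=1-\chi(y/k-1),
\]
so that $\eta=1$ on $\{R\le k\}$ and $\eta=0$ on $\{R\ge2k\}$.
\medskip

\emph{Step 1: strong convergence on $\{R\le k\}$.} On $\{R\le2k\}$ we have $|F^n|\le g+cQ(z^n)$, with $g=g_{2k}$ and $c=c_{2k}$. There,
\begin{equation}\label{Fnm}
|F^n-F^m|\le2g+5cQ(z)+3cQ(z^n-z^m)+5cQ(z^n-z).
\end{equation}
Let $b=24c$ and $\psi(s)=(\cosh bs-1)/b^2$, so that $\psi''\ge1$ and $|\psi'|\le\psi''/b$. Put $\delta=u^n-u^m$. Since $|u^n|,|u^m|\le R$, Lemma \ref{ito} applies to $\eta\psi(\delta)$. Its source is
\begin{align*}
&\eta\psi'(\delta)(F^n-F^m)-\tfrac12\eta\psi''(\delta)Q(z^n-z^m)\\
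&\qquad+\psi(\delta)\big[\eta'F^R-\tfrac12\eta''Q(z^R)\big]-\eta'\psi'(\delta)Q(z^R,z^n-z^m).
\end{align*}
On $\{R\le2k\}$, $\delta$ is bounded and tends to zero as $n,m\to\infty$. By dominated convergence, the Cauchy-Schwarz inequality and (b), the second line tends to zero in $\bL^1$. The same holds for $\eta|\psi'(\delta)|(2g+5cQ(z))$, and $\eta\psi(\delta(T))\to0$ in $L^1_T$. Therefore \eqref{en} and \eqref{Fnm} give
\[
\frac38\,\E\iint\eta\psi''(\delta)Q(z^n-z^m)\le\frac5{24}\,\E\iint\eta\psi''(\delta)Q(z^n-z)+\eps_{n,m},
\]
where $\eps_{n,m}\to0$ as $n,m\to\infty$.

Fix $n$ and let $m\to\infty$. The weights $\eta\psi''(\delta)$ are bounded and converge a.e., while $z^m\to z$ weakly. Weak lower semicontinuity on the left side yields
\[
\frac16\,\E\iint\eta\psi''(u^n-u)Q(z^n-z)\le\limsup_{m\to\infty}\eps_{n,m}.
\]
Hence $z^n\to z$ in $L^2(\{R\le k\})$ for every $k$.
\medskip

\emph{Step 2: the limit equation.} Along a further subsequence, $z^n\to z$ a.e. By (a), $F^n\to F:=f(\cdot,u,z)$ a.e., and $F\in\bL^1$ by Fatou's lemma. By Step 1, (\textbf{H}1)(iii) and Vitali's theorem, $F^n\to F$ in $L^1(\{R\le k\})$ for every $k$.

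By Lemma \ref{ito}, $\eta u^n\in\cI$, with gradient $\eta z^n+u^n\eta'z^R$ and source
\[
\eta F^n+u^n\eta'F^R-\eta'Q(z^n,z^R)-\tfrac12u^n\eta''Q(z^R).
\]
Letting $n\to\infty$ in \eqref{weak}, we find that $\eta u\in\cI$, with the same formulas for $(u,z,F)$. The fields $\eta'$, $u\eta'$ and $u\eta''$ are bounded uniformly in $k\ge1$, and they vanish on $\{R\le k\}$. By dominated convergence we may let $k\to\infty$ in \eqref{weak}. Thus $u\in\cI$, with gradient $z$, source $F$ and terminal value $\vf$. \qed

\end{document}
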